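\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fluid limits of many-server queues with reneging:\\ a short pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A queue with $N$ servers is studied, in which customers are served in order of arrival and leave the line when their patience runs out. The service and patience distributions are arbitrary distributions with densities. Kang and Ramanan proved that, as $N\to\infty$, the scaled number of customers, jointly with two measure-valued processes recording times in service and times since arrival, converges to the unique solution of a system of fluid equations. This paper gives a short, self-contained proof of their theorem. It rests on the fact that the time at which a server is offered to a customer is a monotone function of the customer's place in line. One law of large numbers for independent variables, together with Helly's selection theorem, then replaces the martingale and tightness analysis. The convergence obtained is almost sure, and no regularity of the hazard rates, condition on atoms or moment condition is needed.
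\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The G/GI/$N$+GI queue, in which impatient customers wait in a single line for one of $N$ servers, is a standard model of a call center. Whitt \cite{Whitt} proposed a deterministic approximation of it for large $N$. Kaspi and Ramanan \cite{KasR} proved a measure-valued law of large numbers for the model without reneging, and Kang and Ramanan \cite[Theorem 3.6]{KR} proved one for the model with reneging, allowing general time-varying arrivals and general initial conditions. The latter theorem is our subject.

Its original proof has four parts. Compensators are computed for the departure and reneging processes, the second through an approximation argument. Tightness is proved for a collection of real- and measure-valued processes. The compensators are shown to converge, which is delicate because they integrate a possibly unbounded, discontinuous hazard rate against a random measure, up to a moving boundary that may carry an atom. Finally, uniqueness for the fluid equations is obtained by a first-crossing argument. Each part also calls on results or proofs from \cite{KasR}.

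The martingale and tightness approach has since been carried to more general distributions by Walsh Zu\~niga \cite{WZ}, and to other disciplines in \cite{AKS,PW,GPF}. Kang \cite{Kang} analyzed the fluid equations directly when the patience hazard rate is locally bounded. Liu and Whitt \cite{LW} proved a limit theorem for systems that alternate between overload and underload. The closest precursor of the present paper is the work of Zhang \cite{Zhang}, who tracks residual times and uses Glivenko--Cantelli estimates in place of martingales. That proof still passes through tightness of measure-valued processes. It is set up for a constant arrival rate and a Lipschitz patience distribution, and its initial conditions do not cover those of \cite{KR}; see \cite{KP} for a comparison, and \cite{LZ} for the time-varying version of that fluid model. Uniform laws of large numbers have also been used recently for loss systems \cite{WC}.

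Here we follow customers rather than time. Give each customer a label $u$, the customer's place in line divided by $N$, and let $c^N(u)$ be the time at which a server would be offered to that customer. The whole state is an explicit integral, involving $c^N$, against the empirical measure of the triples (label, patience time, service time). This empirical measure does not depend on the dynamics, and converges by the law of large numbers. All the interaction is contained in $c^N$, which is nondecreasing and so has convergent subsequences by Helly's theorem. Along such a subsequence the integrals converge by bounded convergence. No filtration, tightness criterion or uniform empirical estimate is needed, and the hazard rates appear only after the limit has been taken.

Several ingredients are borrowed. The state descriptor, the fluid equations, and the use of monotonicity of the reneging rate to prove uniqueness are from \cite{KR}. Offered waiting times are a classical tool \cite{BH,MM}, and the virtual queue of \cite{Zhang} is a related device. Contraction of a convolution over short time intervals is used in \cite{Reed,Zhang}. The solution formula for the age equation is due to \cite[Theorem 4.1]{KasR}, where occupation bounds like \eqref{occ} also appear. Since that theorem is a substantial part of the original proof, we reprove the case we need, by the classical method of characteristics. The contribution of this paper is the argument of Sections \ref{s:emp} and \ref{s:lln}, together with the short proofs in Section \ref{s:uniq}. We do not revisit the results of \cite{KR} on virtual waiting times or on the Markov property.

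\subsection{Outline of the paper}

Section \ref{s:model} describes the model. Section \ref{s:main} states the fluid equations and the two results, uniqueness (Theorem \ref{t:uniq}) and the limit theorem (Theorem \ref{t:main}). Uniqueness is proved in Section \ref{s:uniq}. Section \ref{s:emp} expresses the state through an empirical measure and contains the only probabilistic estimate. Section \ref{s:lln} passes to the limit, which yields both existence and convergence. The only results used without proof are textbook facts, the main ones being listed next.

\subsection{Notation and terminology}

We write $\mathcal M_F[0,H)$ for the finite nonnegative measures on $[0,H)$ with the weak topology, $\ip{f}{\pi}\doteq\int f\,d\pi$, and $F^\pi(x)\doteq\pi([0,x]\cap[0,H))$ for $x\ge0$. Functions on $[0,H)$ are extended by zero. Spaces of c\`adl\`ag paths on $[0,\infty)$ carry the Skorokhod $J_1$ topology, and $\|Y\|_T\doteq\sup_{t\le T}|Y(t)|$. For a nondecreasing right-continuous $F:[0,\infty)\to[0,\infty)$, let
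\[
F^{-1}(q)\doteq\inf\{x\ge0:F(x)\ge q\}\in[0,\infty],\qquad q\in\R .
\]
Thus $F^{-1}(q)=0$ for $q\le0$. We say that $\phi_N\to\phi$ \emph{continuously at} $z$ if $\phi_N(z_N)\to\phi(z)$ whenever $z_N\to z$.

\begin{enumerate}
\item[(F1)] On the set where it is finite, $F^{-1}$ carries Lebesgue measure on $(0,\infty)$ to the measure with distribution function $F$. If $F_N\to F$ off a countable set, then $F_N^{-1}\to F^{-1}$ continuously off a countable set.
\item[(F2)] (Helly.) Any sequence of nondecreasing maps $\R\to[-\infty,\infty]$ has a subsequence that converges to a nondecreasing map, continuously off a countable set.
\item[(F3)] If real functions on $[0,\infty)$ converge continuously at every point, then the limit is continuous and the convergence is locally uniform.
\item[(F4)] Let $\mu_N\to\mu$ vaguely, these being Radon measures on a locally compact Polish space. Let $\phi_N$ be uniformly bounded Borel functions that vanish off a fixed compact set. If $\phi_N\to\phi$ continuously at $\mu$-a.e.\ point, then $\ip{\phi_N}{\mu_N}\to\ip{\phi}{\mu}$.
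\end{enumerate}
After the measures are multiplied by a continuous cutoff and normalized, (F4) is the extended continuous mapping theorem \cite[Theorem 4.27]{Kal}. Equivalently, it is bounded convergence under a Skorokhod representation.

\section{The model and its state dynamics}\label{s:model}

\subsection{Primitive data}

The service distribution $G^s$ is a law on $[0,\infty)$ with density $g^s$. The patience distribution $G^r$ is a law on $[0,\infty]$ whose restriction to $[0,\infty)$ has density $g^r$. For $G$ equal to either of them, and with the corresponding superscript, set
\[
\bar G\doteq1-G,\qquad H\doteq\sup\{x\ge0:G(x)<1\},\qquad h\doteq g/\bar G\quad\text{on }[0,H).
\]
Then $\bar G(x)=\exp(-\int_0^xh)$ for $x<H$, and $\bar G=0$ on $[H,\infty)$. (In \cite{KR}, $H$ is the right end of the support of $g$. This is the same unless $g^r$ has bounded support and $G^r$ charges $\infty$, in which case ages are unbounded and $H^r$ must be read as $\infty$.) For $x\in[0,H)$, let $G_x$ be the law $G$ conditioned on $(x,\infty]$. It has no finite atom, and is continuous in $x$ in total variation. For $x\in[H,\infty]$ we put $G_x\doteq\delta_0$, as a placeholder.

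In the $N$th system there are $N$ servers. Service is first-come-first-served, and no server idles while a customer waits. A customer whose waiting time reaches the patience time reneges. Finitely many customers arrive in each bounded interval. Simultaneous arrivals are allowed, and join the line in order of their indices.

\subsection{State descriptor and balance equations}

We scale from the outset, giving each customer of the $N$th system mass $1/N$. Let $E^N(t)$ be the mass that arrives in $(0,t]$, and let $X^N(t)$ and $Q^N(t)$ be the masses in the system and in the queue at time $t$. The measure $\nu^N_t\in\mathcal M_F[0,H^s)$ has an atom at the elapsed service time of each customer in service. A customer belongs to the \emph{potential queue} from arrival until the patience time has elapsed, whether or not service has begun or ended meanwhile. The measure $\eta^N_t\in\mathcal M_F[0,H^r)$ has an atom at the time since arrival of each such customer. Those who are actually waiting are the most recent arrivals among them.

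The \emph{data} of the system are
\[
I^N\doteq(E^N,X^N(0),\nu^N_0,\eta^N_0).
\]
Given the data, the patience and service times are all independent. A customer with age $x$ in $\eta_0^N$ has patience law $G^r_x$, and a customer with age $x$ in $\nu_0^N$ has service law $G^s_x$. Later arrivals have patience law $G^r$, and all customers who have not begun service by time $0$ have service law $G^s$. This is the law of the model in \cite{KR}; for the initial customers, see the survivor function in Appendix B there.

Let $K^N(t)$, $D^N(t)$, $R^N(t)$ and $S^N(t)$ be the masses that, during $(0,t]$, enter service, complete service, renege, and leave the potential queue, respectively. Conservation of mass and the nonidling rule give, with the superscript $N$ omitted,
\begin{equation}\label{bal}
\begin{gathered}
X(t)=X(0)+E(t)-D(t)-R(t),\\
\ip{1}{\nu_t}=\ip{1}{\nu_0}+K(t)-D(t),\\
\ip{1}{\nu_t}=X(t)\wedge1,\qquad Q(t)=(X(t)-1)^+\le\ip{1}{\eta_t},
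\end{gathered}
\end{equation}
and
\begin{equation}\label{balS}
\ip{1}{\eta_t}=\ip{1}{\eta_0}+E(t)-S(t).
\end{equation}

\section{Main results}\label{s:main}

\subsection{Basic assumption}

Let $\mathcal S_0$ be the set of quadruples $I=(E,X(0),\nu_0,\eta_0)$ in which $E$ is a nondecreasing c\`adl\`ag function with $E(0)=0$, $X(0)\ge0$, $\nu_0\in\mathcal M_F[0,H^s)$, $\eta_0\in\mathcal M_F[0,H^r)$ and $\ip{1}{\nu_0}=X(0)\wedge1$. It carries the product topology.

\begin{ass}\label{a:data}
There is a random element $I$ of $\mathcal S_0$ such that $I^N\to I$ almost surely.
\end{ass}

\subsection{Fluid equations}

Let $G$ be $G^r$ or $G^s$, and let $Z$ be a c\`adl\`ag function of locally bounded variation with $Z(0)=0$. A c\`adl\`ag path $\pi$ in $\mathcal M_F[0,H)$ solves the \emph{age equation for $(G,Z)$} if, for all $t\ge0$, we have $\int_0^t\ip{h}{\pi_s}\,ds<\infty$ and, for all $\varphi\in\mathcal C^1_c([0,H)\times\R_+)$,
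\begin{equation}\label{age}
\ip{\varphi(\cdot,t)}{\pi_t}=\ip{\varphi(\cdot,0)}{\pi_0}
+\int_0^t\ip{(\varphi_x+\varphi_s-h\varphi)(\cdot,s)}{\pi_s}\,ds
+\int_{[0,t]}\varphi(0,s)\,dZ(s).
\end{equation}
The following is Definition 3.3 of \cite{KR}, with the equations regrouped.

\begin{defn}[Fluid equations]
A c\`adl\`ag path $(X,\nu,\eta)$ in $\R_+\times\mathcal M_F[0,H^s)\times\mathcal M_F[0,H^r)$, starting from $(X(0),\nu_0,\eta_0)$, solves the \emph{fluid equations} with data $I\in\mathcal S_0$ if there are functions $K,Q,D,R$ such that \eqref{bal} holds, $\nu$ solves the age equation for $(G^s,K)$, $\eta$ solves the age equation for $(G^r,E)$, and
\begin{align}
D(t)&=\int_0^t\ip{h^s}{\nu_s}\,ds,\label{fD}\\
R(t)&=\int_0^t\int_0^{Q(s)}h^r\bigl((F^{\eta_s})^{-1}(q)\bigr)\,dq\,ds.\label{fR}
\end{align}
\end{defn}

By (F1), the inner integral in \eqref{fR} is at most $\ip{h^r}{\eta_s}$. Hence $D$ and $R$ are finite, nondecreasing and absolutely continuous, and \eqref{bal} forces $K$ to be c\`adl\`ag and of locally bounded variation, with $K(0)=0$.

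\subsection{Summary of main results}

\begin{theorem}\label{t:uniq}
For each $I\in\mathcal S_0$ the fluid equations have at most one solution. For a solution, both $(\pi,G,Z)=(\nu,G^s,K)$ and $(\pi,G,Z)=(\eta,G^r,E)$ satisfy
\begin{equation}\label{rep}
\ip{f}{\pi_t}=\int_{[0,H)}f(x+t)\frac{\bar G(x+t)}{\bar G(x)}\,\pi_0(dx)
+\int_{[0,t]}f(t-s)\bar G(t-s)\,dZ(s)
\end{equation}
for all $t\ge0$ and all bounded Borel $f$.
\end{theorem}

\begin{theorem}\label{t:main}
Suppose that Assumption \ref{a:data} holds. Then, almost surely, the fluid equations with data $I$ have a unique solution $(X,\nu,\eta)$, and
\[
(X^N,\nu^N,\eta^N)\to(X,\nu,\eta)
\]
in the $J_1$ topology on paths in $\R_+\times\mathcal M_F[0,H^s)\times\mathcal M_F[0,H^r)$. In particular, the convergence holds in distribution.
\end{theorem}

\begin{remark}
Theorem \ref{t:main} contains Theorem 3.6 of \cite{KR}. Our assumption is their Assumption 3.1 without its conditions on expectations. Their Assumption 3.2 (on atoms of $\eta_0$ and jumps of $E$), their Assumption 3.3 (boundedness or lower semicontinuity of the hazard rates near $H$) and their Markov hypothesis on the arrivals are not used. If $I^N\to I$ only in distribution, one applies the Skorokhod representation theorem to the data, which determine the conditional law of the system. The states then converge in distribution to the fluid solution driven by a copy of $I$.
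\end{remark}

\section{Uniqueness of solutions to the fluid equations}\label{s:uniq}

\subsection{The age equation}

\begin{lemma}\label{l:age}
Let $\pi$ be a c\`adl\`ag path in $\mathcal M_F[0,H)$, and let $Z$ be as in \eqref{age}.
\begin{enumerate}
\item If $\pi$ solves the age equation for $(G,Z)$, then \eqref{rep} holds.
\item If $Z$ is nondecreasing and \eqref{rep} holds, then $\pi$ solves the age equation for $(G,Z)$, and
\begin{equation}\label{mass}
\int_0^t\ip{h}{\pi_s}\,ds=\ip{1}{\pi_0}+Z(t)-\ip{1}{\pi_t}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $t$. The test functions below become admissible when multiplied by a cutoff in $s$ that equals $1$ on $[0,t]$ and vanishes shortly after $t$. For $0\le\ell\in\mathcal C_c[0,H)$, take $\varphi(x,s)=\int_x^H\ell$ in \eqref{age}. Dropping the nonnegative terms $\ip{\varphi}{\pi_t}$ and $\int_0^t\ip{h\varphi}{\pi_s}\,ds$ gives
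\begin{equation}\label{occ}
\int_0^t\ip{\ell}{\pi_s}\,ds\le\bigl(\ip{1}{\pi_0}+|Z(t)|\bigr)\int_0^H\ell(x)\,dx .
\end{equation}
This is an inequality between Radon measures, so it holds for all Borel $\ell\ge0$.

Let $0<m<H$, and let $\phi\in\mathcal C_c^1(\R)$ vanish on $[m,\infty)$. Choose continuous $h_n$ with $h_n\to h$ in $L^1[0,m]$, and set $w_n(x)\doteq\exp\int_0^xh_n$. Then $w_n\to1/\bar G$ uniformly on $[0,m]$. The functions $\varphi(x,s)=\phi(x+t-s)w_n(x)$ are bounded uniformly in $n$ for $s\le t$, vanish there when $x\ge m$, and satisfy
\[
\varphi_x+\varphi_s-h\varphi=(h_n-h)\varphi .
\]
By \eqref{occ} with $\ell=|h_n-h|\one_{[0,m]}$, the $ds$ integral in \eqref{age} tends to zero. Therefore
\[
\ip{\phi/\bar G}{\pi_t}=\int\frac{\phi(x+t)}{\bar G(x)}\,\pi_0(dx)+\int_{[0,t]}\phi(t-s)\,dZ(s).
\]
Both sides integrate $\phi$ against finite signed measures on $[0,m)$, so the identity extends to $\phi=f\bar G\one_{[0,m)}$ with $f$ bounded and Borel. Let $m\uparrow H$.

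(2) For $x<H$ and $\sigma\le t$, the function $s\mapsto(\varphi\bar G)(x+s-\sigma,s)$ is absolutely continuous on $[\sigma,t]$. Since $\bar G'=-h\bar G$ a.e.,
\[
(\varphi\bar G)(x+t-\sigma,t)=(\varphi\bar G)(x,\sigma)
+\int_\sigma^t\bigl((\varphi_x+\varphi_s-h\varphi)\bar G\bigr)(x+s-\sigma,s)\,ds .
\]
This is true for $\varphi\equiv1$ as well. Integrate it against $\pi_0(dx)/\bar G(x)$ with $\sigma=0$, and against $dZ(\sigma)$ with $x=0$, and add. For $\varphi\equiv1$, Tonelli's theorem and \eqref{rep} give \eqref{mass}. In particular $\int_0^t\ip{h}{\pi_s}\,ds<\infty$. Fubini's theorem therefore applies for every test function $\varphi$, and gives \eqref{age}.
\end{proof}

\subsection{Proof of Theorem \ref{t:uniq}}

The representation \eqref{rep} is Lemma \ref{l:age}(1). It shows that two solutions with the same data have the same $\eta$. Write $\Delta$ for the first solution minus the second. By \eqref{bal}, \eqref{rep} with $f=1$, and Fubini's theorem,
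\begin{equation}\label{conv}
\Delta D(t)=\Delta K(t)-\Delta\ip{1}{\nu_t}=\int_{[0,t]}G^s(t-s)\,d\Delta K(s)=\int_0^tg^s(t-s)\Delta K(s)\,ds .
\end{equation}

Fix $T$. At any $t\le T$ with $\Delta R(t)>\|\Delta D\|_T$ we have $\Delta X(t)=-\Delta D(t)-\Delta R(t)<0$, and so $\Delta Q(t)\le0$. Since $\eta$ is common to both solutions, \eqref{fR} gives $(\Delta R)'(t)\le0$ at almost every such $t$. The absolutely continuous function $\Delta R$ starts at $0$, so it cannot rise above $\|\Delta D\|_T$ on $[0,T]$. By symmetry, $\|\Delta R\|_T\le\|\Delta D\|_T$. Hence, by \eqref{bal},
\begin{equation}\label{lip}
\|\Delta X\|_T\le2\|\Delta D\|_T,\qquad
\|\Delta K\|_T\le\|\Delta X\|_T+\|\Delta D\|_T\le3\|\Delta D\|_T .
\end{equation}

Choose $\delta>0$ with $G^s(\delta)<1/3$. If $\Delta K=0$ on $[0,t_0]$, which is true for $t_0=0$, then \eqref{conv} and \eqref{lip} give
\[
\|\Delta K\|_{t_0+\delta}\le3G^s(\delta)\|\Delta K\|_{t_0+\delta},
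\]
so that $\Delta K=0$ on $[0,t_0+\delta]$. Thus $\Delta K\equiv0$. The two paths $\nu$ now agree by \eqref{rep}, and the two paths $X$ by \eqref{conv} and \eqref{lip}. \qed

\section{A family of empirical measures}\label{s:emp}

\subsection{Labels and offered times}

For data $I\in\mathcal S_0$, with $Q(0)=(X(0)-1)^+$, and for $u\in\R$, define
\begin{equation}\label{quant}
\begin{gathered}
\alpha(u)\doteq(F^{\eta_0})^{-1}(Q(0)-u),\qquad
\beta(u)\doteq(F^{\nu_0})^{-1}(-u),\\
a(u)\doteq E^{-1}(u-Q(0))-\alpha(u).
\end{gathered}
\end{equation}
At most one of the two terms in $a(u)$ is nonzero, and $a:\R\to[-\infty,\infty]$ is nondecreasing. Let $\alpha^N,\beta^N,a^N$ be the same functions for the data $I^N$. As we now explain, they give the patience used up at time $0$, the service received at time $0$, and the arrival time.

Fix $N$, and call the points $u_j\doteq(j-\frac12)/N$, $j\in\mathbb Z$, \emph{labels}. Number the customers who are waiting at time $0$, followed by those who arrive later, as $j=1,2,\dots$ in their order in line. Then $a^N(u_j)$ is the arrival time of customer $j$, and is $+\infty$ if that customer never arrives. For $j=0,-1,\dots$, the values $a^N(u_j)$ list the arrival times of the remaining members of the initial potential queue, and equal $-\infty$ once these are exhausted.

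For $j\ge1$, the customers \emph{ahead of} $j$ are those initially in service and those numbered $1,\dots,j-1$. Define the \emph{offered time}
\[
c^N(u_j)\doteq\inf\{t\ge a^N(u_j)\vee0:\text{ fewer than $N$ customers ahead of $j$ are in the system at time $t$}\}.
\]
The set on the right shrinks as $j$ increases, so $c^N(u_j)$ is nondecreasing in $j$. Under our service discipline, customer $j$ enters service at time $c^N(u_j)$, unless the customer's patience has run out by then. For $j\le0$, set $c^N(u_j)\doteq-\beta^N(u_j)$. These values list the times at which the customers initially in service began service, and equal $-\infty$ once these are exhausted. Extend $c^N$ to be constant on each cell $((j-1)/N,j/N]$. It is then nondecreasing on $\R$.

For $j\ge1$, let $r_j$ and $v_j$ be the patience and service times of customer $j$. For $j\le0$, let $r_j$ be the patience time of the customer listed by $a^N(u_j)$, and $v_j$ the service time of the customer listed by $c^N(u_j)$, with the value $0$ if the list is exhausted. These two customers need not be the same, since for $j\le0$ the first matters only to the potential queue and the second only to the servers. Given the data, the pairs $(r_j,v_j)$, $j\in\mathbb Z$, are independent, with laws $G^r_{\alpha^N(u_j)}\otimes G^s_{\beta^N(u_j)}$. Define
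\[
\mu^N\doteq\frac1N\sum_{j\in\mathbb Z}\delta_{(u_j,r_j,v_j)}
\qquad\text{on }\mathcal Z\doteq\R\times[0,\infty]^2 .
\]

We omit the superscript $N$ for the rest of this subsection. Regard $a$ and $c$ as functions of $z=(u,r,v)\in\mathcal Z$, and set
\begin{equation}\label{be}
b\doteq a+r,\qquad e\doteq c+v,\qquad \Sigma\doteq\{u<0\}\cup\{c<b\},
\end{equation}
with the convention $-\infty+\infty=-\infty$. Thus $b$ is the time at which patience runs out, $\Sigma$ selects the customers who are served, and $e$ is the time at which their service ends.

\begin{lemma}\label{l:state}
Almost surely, the $N$th system satisfies, for all $t\ge0$ and bounded Borel $f$,
\begin{equation}\label{state}
\begin{aligned}
\ip{f}{\eta_t}&=\int f(t-a)\one_{\{a\le t<b\}}\,d\mu,&\qquad S(t)&=\mu(0<b\le t),\\
\ip{f}{\nu_t}&=\int_\Sigma f(t-c)\one_{\{c\le t<e\}}\,d\mu,& D(t)&=\mu(\Sigma\cap\{0<e\le t\}),\\
Q(t)&=\mu(a\le t<b\wedge c),& R(t)&=\mu(0<b\le t\wedge c),\\
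K(t)&=\mu(u>0,\ c<b,\ c\le t).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
A customer is in the potential queue during $[a,b)$ and, if served, is in service during $[c,e)$. Almost surely, $b$ and $e$ are positive at every atom of $\mu$ at which they are not $-\infty$. A customer with $u>0$ waits during $[a,b\wedge c)$, enters service at $c$ if $c<b$, and otherwise reneges at $b$. Negative labels have $c\le0$, and so contribute nothing to $Q$ or $R$.
\end{proof}

\subsection{Convergence of the empirical measures}

From now on, symbols without a superscript refer to the limit. Let $\alpha,\beta,a$ be given by \eqref{quant} for the limiting data $I$, and let
\begin{equation}\label{mu}
\mu(du,dr,dv)\doteq du\;G^r_{\alpha(u)}(dr)\,G^s_{\beta(u)}(dv).
\end{equation}
If $Q(0)-u<\ip{1}{\eta_0}$ then $\alpha(u)<H^r$, and if $Q(0)-u>\ip{1}{\eta_0}$ then $\alpha(u)=\infty$. The corresponding statements hold for $\beta$, with $-u$ compared to $\ip{1}{\nu_0}$.

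\begin{lemma}\label{l:lln}
Suppose that Assumption \ref{a:data} holds. Almost surely, $(\alpha^N,\beta^N,a^N)\to(\alpha,\beta,a)$ continuously off a countable set, and $\mu^N\to\mu$ vaguely on $\mathcal Z$.
\end{lemma}

\begin{proof}
The functions $E^N$, $F^{\eta^N_0}$ and $F^{\nu^N_0}$ converge to $E$, $F^{\eta_0}$ and $F^{\nu_0}$ off a countable set, and $Q^N(0)\to Q(0)$. The first assertion therefore follows from (F1).

Let $\phi\in\mathcal C_c(\mathcal Z)$. Given $I^N$, the variable $\ip{\phi}{\mu^N}$ is a sum of $O(N)$ independent terms of size $O(1/N)$, with constants depending only on $\phi$. Its conditional fourth central moment is thus $O(N^{-2})$. By the Borel--Cantelli lemma, its difference from its conditional mean tends to zero almost surely. Writing $[u]$ for the label in the cell containing $u$, that mean is
\[
\int_\R du\iint\phi([u],r,v)\,G^r_{\alpha^N([u])}(dr)\,G^s_{\beta^N([u])}(dv).
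\]
For almost every $u$, either $\alpha^N([u])\to\alpha(u)<H^r$, or $Q(0)-u>\ip{1}{\eta_0}$, in which case $\alpha^N([u])=\alpha(u)=\infty$ for large $N$. Either way, $G^r_{\alpha^N([u])}\to G^r_{\alpha(u)}$ in total variation. The same holds for the service laws. By bounded convergence the mean tends to $\ip{\phi}{\mu}$. Countably many $\phi$ suffice to determine vague convergence.
\end{proof}

\section{Strong law of large numbers limits}\label{s:lln}

\subsection{Characterization of subsequential limits}\label{s:sub}

Fix an outcome for which $I^N\to I$ and the conclusions of Lemma \ref{l:state} (for all $N$) and Lemma \ref{l:lln} hold. The rest of the argument is deterministic.

By (F2), any subsequence has a further subsequence along which $c^N$ converges to a nondecreasing function $c$, continuously off a countable set. All limits in this subsection are taken along it. By construction, $c\ge0$ on $(0,\infty)$, and $c=-\beta$ a.e.\ on $(-\infty,0)$. Using the limits $a$, $c$ and $\mu$, \emph{define} $b,e,\Sigma$ by \eqref{be} and the paths $\eta,\nu,S,D,Q,R,K$ by \eqref{state}, and put $X\doteq\ip{1}{\nu}+Q$. The symbols $X(0),Q(0),\nu_0,\eta_0$ continue to denote the data. We check below that the paths start from these values.

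Although $c^N$ depends on the patience and service times in a complicated way, its limit $c$ is a function on $\mathcal Z$ of the coordinate $u$ alone. In the integrals \eqref{state} we may therefore integrate out $r$ and $v$ with $c$ held fixed. This observation takes the place of the compensators.

\begin{lemma}\label{l:conv}
The paths just defined are c\`adl\`ag, and the following hold.
\begin{enumerate}
\item The functions $S^N,D^N,R^N$ converge locally uniformly to $S,D,R$. For bounded continuous $f$ with $f(0)=0$, the functions $\ip{f}{\eta^N},\ip{f}{\nu^N}$ converge locally uniformly to $\ip{f}{\eta},\ip{f}{\nu}$. All these limits are continuous.
\item For $t$ outside a countable set, $K^N(t),Q^N(t),\ip{1}{\eta^N_t},\ip{1}{\nu^N_t}$ converge to $K(t),Q(t),\ip{1}{\eta_t},\ip{1}{\nu_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t\ge0$ and let $t_N\to t$, with $0\le t_N\le t+1$. We apply (F4) to the integrands of \eqref{state} for the $N$th system at time $t_N$. The numbers $\ip{1}{\eta_0^N}$, $Q^N(0)$ and $E^N(t+1)$ are bounded in $N$. Hence there is an $L$, independent of $N$, such that $a^N=c^N=-\infty$ for $u<-L$ and $a^N,c^N>t+1$ for $u>L$. All the integrands therefore vanish off the compact set $\{|u|\le L\}$.

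For $\mu$-almost every $z$ we have $u\ne0$, $r\le H^r$, $v\le H^s$, $v<\infty$, and $r=0$ if $a=-\infty$. So neither sum in \eqref{be} is of the form $-\infty+\infty$, and
\[
(a^N,b^N,c^N,e^N)\to(a,b,c,e)\quad\text{in $[-\infty,\infty]^4$, continuously at $\mu$-a.e.\ }z .
\]
Each inequality in \eqref{state} thus has the same truth value at $(z_N,t_N)$, for $z_N\to z$ and $N$ large, as it has in the limit at $(z,t)$, unless its two sides are equal in the limit. It remains to examine these ties.

For almost every $u$, the conditional laws of $b$ and $e$ under \eqref{mu} have no atoms in $\R$, whereas $c(u)$ is a constant. Consequently
\begin{equation}\label{ties}
\mu\bigl(b\in\{0,t\}\bigr)=\mu\bigl(e\in\{0,t\}\bigr)=\mu(b=c\in\R)=0 .
\end{equation}
A tie $b=c=\pm\infty$ is harmless. In that case $e=c$, and $u<0$ if the sign is negative, so every integrand that compares $b$ with $c$ contains another condition that fails strictly. The only ties left are $a=t$ and $c=t$.

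These two ties do not occur in the formulas for $S$, $D$ and $R$, whose integrands therefore converge continuously at $\mu$-a.e.\ point. Consider the integrand for $\eta$, with $f$ bounded and continuous on $[0,H^r)$. If $t<a$ or $t>b$, it is eventually zero. If $a<t<b$, then $0<t-a<H^r$, so $f$ is continuous at $t-a$ and the integrand converges. If $a=t$ and $f(0)=0$, it tends to $0$, which is its limiting value. The integrand for $\nu$ is treated identically, with $c,e$ in place of $a,b$. Now (F4) and (F3) give (1). For $t$ outside a countable set, $\mu(a=t)=\mu(c=t)=0$, and (F4) gives (2).

Finally, for continuous $f$ the limiting integrands are right-continuous in $t$ at $\mu$-a.e.\ point, so the paths are right-continuous by bounded convergence. In the same way, using \eqref{ties}, they have left limits. These are given by \eqref{state} with $a\le t$, $c\le t$ and $t<c$ replaced by $a<t$, $c<t$ and $t\le c$.
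\end{proof}

\begin{prop}\label{p:sol}
The path $(X,\nu,\eta)$ solves the fluid equations with data $I$, and \eqref{balS} holds.
\end{prop}

\begin{proof}
\emph{Step 1: balance equations.} By Lemma \ref{l:conv}, the relations \eqref{bal} and \eqref{balS} pass to the limit for $t$ outside a countable set. By right-continuity they hold for all $t\ge0$. Since $E$, $D$ and $R$ vanish at $0$, the path $X$ starts from $X(0)$. The initial mass of the path $\nu$ is then $X(0)\wedge1=\ip{1}{\nu_0}$, and so $K(0)=0$.

\emph{Step 2: age equations.} In the formula for $\eta_t$, integrate out $r$. We have $a=-\alpha$ for $u<Q(0)$, and $\alpha=0$ for $u>Q(0)$. Hence
\[
\ip{f}{\eta_t}=\int_{\{u<Q(0),\,\alpha<H^r\}}f(\alpha+t)\frac{\bar G^r(\alpha+t)}{\bar G^r(\alpha)}\,du
+\int_{\{u>Q(0),\,a\le t\}}f(t-a)\bar G^r(t-a)\,du .
\]
By (F1), this is \eqref{rep} for $(\eta,G^r,E)$. In the formula for $\nu_t$, neither $\Sigma$ nor $c$ involves $v$. Integrating out $v$ gives
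\[
\ip{f}{\nu_t}=\int_{\{u<0,\,\beta<H^s\}}f(\beta+t)\frac{\bar G^s(\beta+t)}{\bar G^s(\beta)}\,du
+\int_{\{u>0,\,c<b,\,c\le t\}}f(t-c)\bar G^s(t-c)\,d\mu .
\]
By (F1) and the definition of $K$, this is \eqref{rep} for $(\nu,G^s,K)$. In particular, the two paths start from $\eta_0$ and $\nu_0$. As $E$ and $K$ are nondecreasing, Lemma \ref{l:age}(2) gives both age equations. Comparing \eqref{mass} with the second line of \eqref{bal} gives \eqref{fD}.

\emph{Step 3: reneging.} Write $P_u$ for the conditional law of $(r,v)$ given $u$ in \eqref{mu}. For almost every $u$ with $a(u)$ finite, the density of $b$ under $P_u$ is, at almost every $s>0$,
\[
\one_{\{a\le s\}}\frac{g^r(s-a)}{\bar G^r(\alpha)}=h^r(s-a)\,P_u(a\le s<b).
\]
Integrate over $0<s<t\wedge c(u)$, and then over $u$. By Tonelli's theorem,
\[
R(t)=\int_0^t\ip{h^r}{\kappa_s}\,ds,\qquad\text{where}\quad
\ip{f}{\kappa_s}\doteq\int f(s-a)\one_{\{a\le s<b\}}\one_{\{s<c\}}\,d\mu .
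\]
The measure $\kappa_s$ has mass $Q(s)$. It is the part of $\eta_s$ that comes from $\{u:c(u)>s\}$. If $c(u)>s\ge c(u')$, then $u>u'$, and so $s-a(u)\le s-a(u')$. Thus $\kappa_s$ lies weakly to the left of $\eta_s-\kappa_s$: for each $x$, either $F^{\kappa_s}(x)=F^{\eta_s}(x)$ or $F^{\kappa_s}(x)=Q(s)$. It follows that $F^{\kappa_s}=F^{\eta_s}\wedge Q(s)$, so the inverses of $F^{\kappa_s}$ and $F^{\eta_s}$ agree on $(0,Q(s))$. By (F1),
\[
\ip{h^r}{\kappa_s}=\int_0^{Q(s)}h^r\bigl((F^{\eta_s})^{-1}(q)\bigr)\,dq ,
\]
which proves \eqref{fR}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Keep the outcome and the subsequence of Section \ref{s:sub}. By Proposition \ref{p:sol} and Theorem \ref{t:uniq}, the fluid equations have exactly one solution, namely $(X,\nu,\eta)$.

Since $E^N\to E$ in the $J_1$ topology, there are increasing homeomorphisms $\lambda_N$ of $[0,\infty)$ such that $\lambda_N\to\mathrm{id}$ and $E^N\circ\lambda_N\to E$, both locally uniformly \cite[Section 3.5]{EK}. The limits in Lemma \ref{l:conv}(1) are continuous, so those convergences persist after composition with $\lambda_N$. By \eqref{bal} and \eqref{balS}, it follows that
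\[
X^N\circ\lambda_N\to X,\qquad
\ip{1}{\nu^N}\circ\lambda_N\to\ip{1}{\nu},\qquad
\ip{1}{\eta^N}\circ\lambda_N\to\ip{1}{\eta}
\]
locally uniformly. Writing $f=f(0)+(f-f(0))$ and using Lemma \ref{l:conv}(1) again, we may replace $1$ here by any bounded continuous $f$. The weak topology on $\mathcal M_F[0,H)$ is induced by the metric
\[
\sum_{k\ge1}2^{-k}\bigl(1\wedge|\ip{f_k}{\pi}-\ip{f_k}{\pi'}|\bigr),
\]
where $f_1=1$ and $(f_k)_{k\ge2}$ is uniformly dense in $\mathcal C_c[0,H)$. In this metric, $(X^N,\nu^N,\eta^N)\circ\lambda_N\to(X,\nu,\eta)$ locally uniformly. This is $J_1$ convergence of the triple along the subsequence.

We have shown that, for almost every outcome, each subsequence of $(X^N,\nu^N,\eta^N)$ has a further subsequence converging to the unique fluid solution. Hence the whole sequence converges to it. The subsequences may depend on the outcome, but no measurable choice of them is required: the limit is measurable because it is an almost sure limit of random elements. \qed

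\begin{remark}
The proof shows why the additional hypotheses of \cite{KR} can be dropped. A hazard rate is never integrated against a prelimit measure, so its regularity plays no role. An atom of $\eta_0$ or a jump of $E$ is spread over an interval of labels, so the head of the line may lie inside it without creating a special case.
\end{remark}

\end{document}
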